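# Fringe phase and contrast of a dual-Sagnac interferometer with interacting condensates in power-law potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas *et al.* modeled the Virginia dual-Sagnac rotation sensor with Gaussian clouds and found numerically that its fringes follow the Sagnac phase despite interactions and trap anharmonicity. We derive the fringes from the three-dimensional Gross–Pitaevskii equation, with no trial function and with controlled errors. In the limit of large orbits we prove the Sagnac law for cylindrically symmetric power-law traps and any repulsive coupling, and we obtain the exact fringe envelope. We also find the first correction in a harmonic trap: collisions multiply the scale factor by $1+E_{\rm int}/Mv_B^2$, where $E_{\rm int}$ is the initial interaction energy per atom and $v_B$ is the Bragg speed. Finally, we treat many orbits at weak anharmonicity and weak coupling. A shear of rate $\sigma$, absent from the Gaussian model, reduces the ideal-gas contrast after a time $T$ to $(1+\sigma^2T^2/4)^{-1/2}$. In a softening trap, repulsion stops this decay. If each cloud has interaction energy $E>\hbar|\sigma|$ per atom, the limiting contrast never falls below $\sqrt{1-(\hbar\sigma/E)^2}$. This bound is asymptotically sharp.

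## 1. Introduction

Trapped-atom interferometers offer long interrogation times in a small apparatus. In the Virginia rotation sensor, four pieces of a Bose–Einstein condensate (BEC) circulate in a time-orbiting-potential (TOP) trap and form two Sagnac interferometers [1]. Two orbits have been demonstrated, and more are planned [2].

Phase errors of such devices have been analyzed semiclassically [3,4]. Thomas *et al.* [5] included interactions through a variational approximation to the Gross–Pitaevskii equation (GPE). They obtained the rotation dependence of the signal in closed form for a harmonic trap without cloud–cloud interactions. For other cases they fitted one-orbit simulations to a cosine with a Gaussian envelope. Their trial function has fixed principal axes and no error estimate.

Several earlier ideas enter our treatment. Envelope equations are standard in BEC interferometry [6], and repulsion is known to change the speed of separating clouds [7]. Contrast has been related to phase-space displacements [8]. Carles and Fermanian-Kammerer [9] proved a superposition principle for two nonlinear wave packets; see also [10]. We adapt their approach to obtain a sharper error and longer times.

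Numerical studies show that interactions can hold a packet together in an anharmonic well [11,12]. Orbiting condensates have been simulated in two dimensions [13], and attractive solitons have been proposed for Sagnac interferometry [14]. Our contrast bound builds on the stability of the Gaussian in the lowest Landau level [15,16]. To our knowledge, the fringe law, scale-factor correction and contrast bound below are new.

Section 2 defines the model. Section 3 derives the stopped-atom fraction, and Section 4 gives its collisional correction. Section 5 treats many orbits, and Section 6 summarizes. The longer estimates are in the appendices.

## 2. The model and the dual-Sagnac sequence

Let $M$ be the atomic mass and $\omega_0$ the horizontal trap frequency. We set $\hbar=M=\omega_0=1$, so that lengths are in units of $a_{\rm ho}=\sqrt{\hbar/M\omega_0}$. The Bragg speed and the nominal orbit radius are then both $R=v_B/(\omega_0a_{\rm ho})$. In Ref. [1], $R\approx57$. The rotating-frame GPE is

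$$
i\partial_t\Psi=\left[-\tfrac12\nabla^2+R^2U(\mathbf r/R)+4g|\Psi|^2-\Omega L_z\right]\Psi,\qquad g=\pi Na_s/a_{\rm ho}\ge0, \tag{1}
$$

for $N$ atoms with scattering length $a_s$.

The potential $U$ is smooth and cylindrically symmetric. It differs from $U_0=\frac12\rho^2+\frac12\lambda^2z^2$ by a compactly supported function that is $O(|\mathbf r|^3)$ at the origin. A power-law potential has this form once its anharmonic terms are cut off beyond the orbits.

The initial state $u_0$ is any normalized Schwartz function that is cylindrically symmetric and even in $z$. The GPE ground state in $U_0$ is an example. As in Ref. [5], the pulses are ideal and instantaneous.

1. At $t=0$, $\Psi$ is multiplied by $\sqrt2\cos Ry$, producing clouds 1 and 2.
2. At $t=t_1$, it is multiplied by $\sqrt2\cos Rx$, producing clouds 11, 12, 21 and 22.
3. At $t=t_2=t_1+T$, it is multiplied by $\sqrt2\cos(kRx+\alpha/2)$, where $\alpha$ is the common laser phase.

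The stopped atoms are the part of the final state with $|p_x|<kR$. The stopped-atom fraction $S_\pm$ is twice the squared norm of this part in the half-space $\pm y>0$.

The timing follows the classical path $R\boldsymbol\xi(t)$ of cloud 1 and then cloud 11. It obeys $\ddot{\boldsymbol\xi}=-\nabla U(\boldsymbol\xi)$ with $\boldsymbol\xi(0)=0$ and $\dot{\boldsymbol\xi}(0)=\hat{\mathbf y}$, and its velocity jumps by $\hat{\mathbf x}$ at $t_1$. We require $y_1=\xi_y(t_1)>0$.

The time $t_2$ is the end of the $n$th turn, when $\xi_x=0$ and $\xi_y=y_2>0$. Conservation of angular momentum gives $\dot\xi_x(t_2)=y_1/y_2$. We match the last pulse to this speed by taking $k=y_1/y_2$. For a closed orbit, $k=1$.

Our results involve a single-cloud envelope $u$, defined by

$$
i\partial_tu=\left[-\tfrac12\nabla^2+\tfrac12\mathbf r\cdot\mathsf H(t)\mathbf r+g(t)|u|^2\right]u,\qquad u(0)=u_0. \tag{2}
$$

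Here $\mathsf H(t)$ is the Hessian of $U$ at $\boldsymbol\xi(t)$. The coupling $g(t)$ equals $2g$ before $t_1$ and $g$ afterwards. Equation (2) contains neither $R$ nor $\Omega$.

The repulsive cubic equation in three dimensions has global solutions that remain Schwartz functions whenever the potential's spatial derivatives of order two and higher are bounded, locally uniformly in time [17]. This covers Eq. (2), and also Eq. (1) in the inertial frame.

## 3. Computing the stopped-atom fraction

Write $D(\mathbf a,\mathbf b)=e^{i(\mathbf b\cdot\mathbf r-\mathbf a\cdot\mathbf p)}$ for a phase-space displacement. Let $\mathcal M$ be the reflection $x\to-x$ and $\mathcal T$ the map $(y,z)\to(-y,-z)$. Let $\boldsymbol\delta$ solve $\ddot{\boldsymbol\delta}=-\mathsf H\boldsymbol\delta$ with $\boldsymbol\delta(t_1)=0$ and $\dot{\boldsymbol\delta}(t_1)=\hat{\mathbf y}$. Define

$$
q=R\Omega T,\qquad Z=\frac{t_1}{T}\big(\boldsymbol\delta(t_2),\dot{\boldsymbol\delta}(t_2)\big)-\frac{kt_2}{T}(0,\hat{\mathbf y}).
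$$

**Result 1.** *Fix $U$, $g$, $u_0$, $t_1$ and $n$. As $R\to\infty$, uniformly in $\alpha$ and for bounded $q$,*

$$
S_\pm=\tfrac12+\tfrac12A(q)\cos(\Phi_S\pm\alpha)+O(1/R),\qquad \Phi_S=2R^2y_1\Omega T, \tag{3}
$$

*where the fringe envelope is the real function*

$$
A(q)=\big\langle D(qZ)u(t_2),\,\mathcal T D(qZ)u(t_2)\big\rangle. \tag{4}
$$

The orbit sweeps out the horizontal area $\mathcal A=R^2y_1T/2$, so $\Phi_S=4\mathcal A\Omega$ is the Sagnac phase. A bounded range of $q$ contains a number of fringes proportional to $R$.

*Derivation.* In the inertial frame, $\psi=e^{-i\Omega tL_z}\Psi$ obeys Eq. (1) without the last term. The pulse at $t_i$ then points along $\mathbf e_i=(\cos\Omega t_i,\sin\Omega t_i,0)$. For each cloud path $\boldsymbol\xi_j$, put

$$
(W_ju)(\mathbf r)=e^{iR^2s_j+iR\dot{\boldsymbol\xi}_j\cdot\mathbf r'}u(\mathbf r'),\qquad \mathbf r'=\mathbf r-R\boldsymbol\xi_j,\qquad \dot s_j=\tfrac12|\dot{\boldsymbol\xi}_j|^2-U(\boldsymbol\xi_j).
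$$

The paths are mirror images of one another, so their actions $s_j$ are equal. Appendix A shows that, with $N_c=2$ or $4$ clouds,

$$
\psi=\psi_a+O(1/R)\ \text{ in }L^2,\qquad \psi_a=N_c^{-1/2}\sum_jW_ju_j, \tag{5}
$$

where $u_j$ solves Eq. (2) along path $j$. This estimate includes all cloud–cloud collisions.

Near cloud 1 at $t_1$,

$$
R\,\mathbf e_1\cdot\mathbf r=R^2y_1\Omega t_1+Rx'+R\Omega t_1y'+O\big((1+|\mathbf r'|)/R\big). \tag{6}
$$

Clouds 11 and 12 therefore start with the envelopes $e^{\pm iR^2y_1\Omega t_1}e^{\pm iR\Omega t_1y}u(t_1)$.

Displacing a solution of Eq. (2) along a solution of $\ddot{\boldsymbol\delta}=-\mathsf H\boldsymbol\delta$ gives another solution, as substitution shows [18]. Also, $u(t_1)$ is even in $x$, because $\mathsf H_{xy}=\mathsf H_{xz}=0$ before $t_1$. With $J=R\Omega t_1(\boldsymbol\delta,\dot{\boldsymbol\delta})$, it follows that

$$
u_{11}=e^{iR^2y_1\Omega t_1}D(J)u,\qquad u_{12}=e^{-iR^2y_1\Omega t_1}\mathcal MD(-J)u .
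$$

Now expand the final pulse as in Eq. (6) and use $ky_2=y_1$. Components with $p_x\approx\pm2kR$ are discarded. Up to a common phase factor and an $O(1/R)$ error, the stopped envelope in $y>0$ is

$$
\frac1{2\sqrt2}\left[e^{-i(\Phi_S+\alpha)/2}D(qZ)u+e^{i(\Phi_S+\alpha)/2}\mathcal MD(-qZ)u\right].
$$

The phases from composing displacements are quadratic in $\Omega$, so they are the same in both terms.

Equation (2) preserves evenness under $\mathbf r\to-\mathbf r$. Hence $\mathcal MD(-qZ)u=\mathcal TD(qZ)u$. Since $\mathcal T$ is self-adjoint, $A$ is real, and taking the squared norm gives $S_+$. Rotation by $\pi$ about the $z$ axis gives $S_-(\alpha)=S_+(-\alpha)$. ∎

Thus, at leading order, interactions and anharmonicity cannot shift the fringes except through a sign change of $A$. One solution of Eq. (2), on a region the size of one cloud, determines the whole curve $S_\pm(\Omega)$. By Royer's formula [19], $A(q)$ is $\pi^2$ times the Wigner function of the cloud's $(y,z)$ motion at the point $-qZ$.

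For a harmonic trap with $t_1=\pi/2$, we have $Z=-(0,\hat{\mathbf y})$ and

$$
A(q)=\int|u(\mathbf r,t_2)|^2\cos(2qy)\,d^3r. \tag{7}
$$

A density proportional to $e^{-y^2/w_\perp^2}$ gives $e^{-q^2w_\perp^2}$, the envelope of Ref. [5].

## 4. Scale factor for colliding clouds in a harmonic potential

The dependence of $S_+$ on the laser phase has the exact form $\bar S+\frac12{\rm Re}(e^{-i\alpha}\Gamma)$. The fringe phase is $\Phi=-\arg\Gamma$. Without cloud–cloud interactions it is $\Phi_0=2R^2(\sin\Omega t_2-\sin\Omega t_1)$ [5].

**Result 2.** *Let $U=U_0$, $t_1=\pi/2$ and $T=2\pi n$. Let $E_{\rm int}=2g\int|u_0|^4$ be the interaction energy per atom before the first split. For fixed $q$, as $R\to\infty$,*

$$
\Gamma=e^{-i\Phi_0}\left[A(q)+\frac{B(q)}R+o(1/R)\right],\qquad {\rm Im}\,B(q)=-2E_{\rm int}\,q+O(q^3). \tag{8}
$$

The derivation is in Appendix B. Since $A(0)=1$ and $\Phi_0\sim2Rq$, the branch of $\Phi$ nearest $\Phi_0$ satisfies

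$$
\lim_{q\to0}\lim_{R\to\infty}R^2\left(\frac{\Phi}{\Phi_0}-1\right)=E_{\rm int}.
$$

In laboratory units, the scale factor is multiplied by

$$
1+\frac{E_{\rm int}}{Mv_B^2}, \tag{9}
$$

for any cloud shape and any fixed number of orbits. The whole correction comes from the first split, where the released interaction energy enlarges the orbit. Equation (8) also shows that the error in Eq. (3) cannot be improved in general.

The Thomas–Fermi estimate is $E_{\rm int}\approx\frac17(15\lambda Na_s/a_{\rm ho})^{2/5}$. For the trap of Ref. [1], the correction is then about $4\times10^{-4}$ at $N=10^4$ and $3\times10^{-3}$ at $N=2\times10^6$. The fitted frequencies in Table 2 of Ref. [5] also rise with $N$, but only by $1.3\times10^{-3}$ at the larger number. We have not identified the origin of this difference.

## 5. Interaction and anharmonic effects over many orbits

We now take the potential of Ref. [5] in scaled form. For $|\mathbf r|\le2$,

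$$
U=U_0+\mu\left(\tfrac13az^3+\tfrac12b\rho^2z\right)+\mu^2\left(\tfrac14c\rho^4+\tfrac14fz^4+\tfrac12h\rho^2z^2\right), \tag{10}
$$

with a fixed smooth cutoff outside. The coefficients are arbitrary, and $\mu$ is the orbit radius divided by the length scale of the trapping field. Define the shear rate

$$
\sigma=\mu^2\left(c-\frac{b^2}{2\lambda^2}\right). \tag{11}
$$

We call the trap softening if $\sigma<0$, which means that larger circular orbits have lower angular frequency. The ideal TOP coefficients [5] give $\sigma=-\frac{885}{3584}\mu^2$. The central measured values in Ref. [2] give $\sigma\approx-0.013$.

### 5.1. Slow equation of motion

Seen from a frame that turns with the orbit, the envelope has a Landau-level spectrum. Let $G=(\lambda/\pi^3)^{1/4}e^{-(\rho^2+\lambda z^2)/2}$. Let $\Pi$ project onto the lowest level, which consists of the functions $v=F(\zeta)G$ with $\zeta=x-iy$ and $F$ entire. The guiding-center coordinate $Y=(y+p_x)/\sqrt2$ acts on $F$ as $i(\zeta-\partial_\zeta)/\sqrt2$.

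With time measured from $t_1$, the slow equation is

$$
i\partial_tv=\tfrac12\sigma Y^2v+g\,\Pi(|v|^2v),\qquad v(0)=G. \tag{12}
$$

**Result 3.** *Fix the coefficients in Eq. (10), with $\lambda\ne2$, and fix $\gamma\ge0$, $\tau>0$ and $q_0$. Take $g=\gamma\mu^2$, $t_1=\pi/2$ and $n=\lceil\tau/(2\pi\mu^2)\rceil$. Let $u_0=G+O(\mu)$ in every Schwartz seminorm, as holds for the weakly interacting ground state. There is a constant $C$ such that, for small $\mu$, $R\ge C\mu^{-2}$ and $|q|\le q_0$, Eq. (1) gives*

$$
S_\pm=\tfrac12+\tfrac12A_0(q,T)\cos(\Phi_S\pm\alpha)+O(\mu),\qquad A_0(q,T)=|F(q,T)|^2e^{-q^2}. \tag{13}
$$

The derivation is in Appendix C. The function $A_0$ is proportional to the cloud's density along the direction of travel. The contrast at zero rotation is $p(T)=A_0(0,T)$.

### 5.2. Contrast for non-interacting atoms

For $g=0$, insert $F=\mathcal Ne^{\kappa\zeta^2/2}$ into Eq. (12). This gives $\dot\kappa=\frac i2\sigma(1-\kappa)^2$ and $\dot{\mathcal N}=-\frac i4\sigma(1-\kappa)\mathcal N$. Thus $1-\kappa=\mathcal N^2=(1+i\sigma T/2)^{-1}$, and

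$$
A_0(q,T)=\frac1{\sqrt{1+\sigma^2T^2/4}}\exp\left(-\frac{q^2}{1+\sigma^2T^2/4}\right). \tag{14}
$$

The contrast falls as $1/(\pi|\sigma|n)$ even though the cloud centers meet exactly. The counter-orbiting clouds are sheared into mirror-image shapes, which overlap poorly. The trial function of Ref. [5] cannot show this loss, because a centered Gaussian with fixed principal axes is invariant under $\mathcal T$.

### 5.3. Contrast for repulsive atoms

Let $E=\frac g2\int G^4=\frac12g\sqrt\lambda\,(2\pi)^{-3/2}$ be the initial interaction energy per atom in one of the four clouds.

**Result 4.** *Let $\sigma<0<g$ and $\varepsilon=|\sigma|/E$. For every $T\ge0$ and every $q$,*

$$
p(T)^2\ge1-\min\{\varepsilon^2,\varepsilon/2\},\qquad \big|A_0(q,T)-e^{-q^2}\big|\le\varepsilon. \tag{15}
$$

*The coefficient of $\varepsilon^2$ is optimal. At fixed $ET$, as $\varepsilon\to0$,*

$$
p(T)^2=1-\varepsilon^2\sin^2(ET/2)+O(\varepsilon^3). \tag{16}
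$$

*Derivation.* Write $F=\sum_jc_j\zeta^j/\sqrt{j!}$, so that $\sum_j|c_j|^2=1$ and $p=|c_0|^2$. Equation (12) preserves parity, so only even $j$ occur. Gaussian integration gives

$$
Q\equiv\frac{\int|v|^4}{\int G^4}=\sum_m2^{-m}\Big|\sum_j\binom mj^{1/2}c_jc_{m-j}\Big|^2.
$$

For $m>0$, the binomial coefficients with even $j$ sum to $2^{m-1}$. The Cauchy–Schwarz inequality therefore yields

$$
Q\le p^2+\tfrac12\sum_{m>0}\sum_j|c_j|^2|c_{m-j}|^2=\tfrac12(1+p^2). \tag{17}
$$

This refines Carlen's inequality $Q\le1$ [15] for even functions.

The energy $EQ-\frac12|\sigma|\,\|Yv\|^2$ is conserved. Initially $Q=1$ and $\|Yv\|^2=\frac12$. With Eq. (17), this gives

$$
1-p^2\le2(1-Q)=\varepsilon\left(\tfrac12-\|Yv\|^2\right). \tag{18}
$$

In particular, $1-p^2\le\varepsilon/2$.

We next show that $\frac12-\|Yv\|^2\le\sqrt{1-p^2}$. For $p<2/3$ the right side exceeds $\frac12$, so there is nothing to prove. For $p\ge2/3$, keep only the $j=1$ component of $Yv$ and use $|c_2|^2\le1-p$:

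$$
\|Yv\|^2\ge\tfrac12|c_0-\sqrt2c_2|^2\ge\tfrac12\left(\sqrt p-\sqrt{2(1-p)}\right)^2\ge\tfrac12-\sqrt{2p(1-p)}.
$$

The claim follows from $2p\le1+p$. Equation (18) now gives $1-p^2\le\varepsilon\sqrt{1-p^2}$, and hence $1-p^2\le\varepsilon^2$.

The quantity $A_0(q,T)$ is the probability of finding $v$ in the coherent state $e^{q\zeta-q^2/2}G$. Two pure states with squared overlap $p$ give probabilities that differ by at most $\sqrt{1-p}\le\varepsilon$. Comparing $v$ with $G$ completes Eq. (15).

For Eq. (16), expand Eq. (12) in $\varepsilon$ on a fixed interval of $Et$. The remainder is $O(\varepsilon^2)$ by Gronwall's inequality. At first order only $c_2$ is generated. After removing the phase $e^{-2iEt}$, it obeys

$$
i\dot c_2=-Ec_2-\frac{\sigma}{2\sqrt2}.
$$

Thus $1-p=\frac12\varepsilon^2\sin^2(ET/2)+O(\varepsilon^3)$, which gives Eq. (16). ∎

For example, $E=10|\sigma|$ keeps $p$ above $0.99$ for all $T$, while the ideal-gas contrast tends to zero.

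The mechanism is the same as in a gap soliton [20]. Motion along the orbit has the negative effective mass $1/\sigma$. Spreading would lower the interaction energy, but the shear term can absorb at most $|\sigma|/4$ per atom.

## 6. Summary and Conclusions

We have derived the dual-Sagnac signal from the full GPE. Result 1 proves, for large orbits, the phase law that Ref. [5] inferred from variational simulations, and it replaces the fitted envelope by an exact one. Result 2 gives the leading interaction correction to that law.

Results 3 and 4 show that interactions can improve the contrast. In a softening trap the ideal-gas contrast decays with the number of orbits, while an interaction energy of a few times $\hbar|\sigma|$ keeps it close to one.

These results have the following limits.

- They assume cylindrical symmetry and ideal, matched pulses. They do not describe the trap tilt to which Ref. [2] attributes its present loss of visibility.
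- The error constants are not evaluated numerically. Result 4 holds for all times in Eq. (12), but it transfers to Eq. (1) only for each fixed, arbitrarily large $\tau$ as $\mu\to0$.
- Result 3 requires $E\ll\hbar\omega_0$, which is weaker coupling than in Ref. [1].
- Mean-field theory omits scattering losses and phase diffusion. The usual estimate [21] puts the diffusion time at order $\hbar\sqrt N/E$. Using Result 4 in practice would therefore call for many atoms and a small scattering length.

## Appendix A. Error estimate for the sum of clouds

Put $H=-\frac12\nabla^2+R^2U(\mathbf r/R)$ with $R\ge1$, and define

$$
[w]=|w|+\frac{|\nabla w|+|\mathbf r||w|}R,\qquad \|w\|_R^2=\langle w,(C_0+H/R^2)w\rangle,
$$

where $C_0=1+\sup|U-U_0|$. The norm $\|w\|_R$ is conserved by $e^{-itH}$. It is equivalent to $\|[w]\|_2$ uniformly in $R$.

We use the following Strichartz estimate, which combines Fujiwara's short-time dispersive bound [22] with the Keel–Tao theorem [23]. If $i\partial_tw=Hw+\mathcal F_1+\mathcal F_2$ on a sufficiently short interval $I$ starting at $t_0$, then

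$$
\|w\|_{L^\infty_tL^2_r}+\|w\|_{L^2_tL^6_r}\le C\left(\|w(t_0)\|_2+\|\mathcal F_1\|_{L^1_tL^2_r}+\|\mathcal F_2\|_{L^2_tL^{6/5}_r}\right).
$$

The constant and the allowed length of $I$ depend only on bounds for derivatives of the potential of order two and higher. These bounds are uniform in $R$.

The commutators of $H$ with $\nabla/R$ and $\mathbf r/R$, applied to $w$, are bounded pointwise by $C[w]$. After shortening $I$ to absorb them, the same estimate holds with $[\,\cdot\,]$ around every function.

**Stability estimate.** *Suppose $\psi_a$ solves the inertial-frame GPE with residual $\mathcal F$ on an interval of length $L$, and $[\psi_a]$ is uniformly bounded. Let $w=\psi-\psi_a$ and*

$$
\eta=\|w(t_0)\|_R+\int\|\mathcal F\|_R\,dt.
$$

*If $Ce^{CgL}\eta\le R^{-1/2}$, then $\|w\|_R\le Ce^{CgL}\eta$ throughout. The constant is uniform in $R$, $L$ and bounded $g$.*

To prove this, let $\mathcal G=|\psi|^2\psi-|\psi_a|^2\psi_a$. Then $[\mathcal G]\le C(1+|w|^2)[w]$. On a short interval $I$, let $X$ be the sum of the $L^\infty_tL^2_r$ and $L^2_tL^6_r$ norms of $[w]$. The Gagliardo–Nirenberg inequality gives

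$$
\|w\|_3^2\le C\|w\|_2\|\nabla w\|_2\le CRX^2. \tag{A1}
$$

By Hölder's inequality, $|w|^2[w]$ has $L^2_tL^{6/5}_r$ norm at most $CRX^3$.

Let $e$ be the value of $\|w\|_R$ at the start of $I$, and let $\eta_I=\int_I\|\mathcal F\|_R\,dt$. The Strichartz estimate becomes

$$
X\le C(e+\eta_I)+Cg\,(|I|+RX^2)X.
$$

If $|I|$ and $R(e+\eta_I)^2$ are small, continuity in the endpoint of $I$ gives $X\le2C(e+\eta_I)$.

The linear flow conserves $\|\cdot\|_R$. Estimating only the Duhamel term, the error at the end of $I$ is therefore at most $(1+Cg)e+C\eta_I$. Iteration over intervals of fixed length proves the claim. ∎

For $\psi_a$ in Eq. (5), the residual has two parts. One is the Taylor remainder of the potential. It is bounded by $Cm_3|\mathbf r'|^3/R$, where $m_3$ bounds the third derivatives of $U$. The other consists of cubic terms containing at least two different clouds. Since the envelopes are Schwartz functions,

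$$
\|\mathcal F\|_R\le\frac{Cm_3}R+Cg\sum_{j\ne l}\left(1+R|\boldsymbol\xi_j-\boldsymbol\xi_l|\right)^{-2}.
$$

The distances between paths are $2|\xi_x|$, $2|\xi_y|$ and $2(\xi_x^2+\xi_y^2)^{1/2}$. Before $t_1$ only $\xi_y$ matters. Its zeros are simple because it solves the linear equation $\ddot\xi_y=-(U_\rho/\rho)\xi_y$. After $t_1$, the identity $\xi_x\dot\xi_y-\xi_y\dot\xi_x=-y_1$ shows that the zeros of $\xi_x$ and $\xi_y$ are simple and distinct.

Each collision thus contributes $O(g/R)$ to $\eta$. The second split multiplies the existing error by at most a constant and adds $O(1/R)$ through Eq. (6). Altogether,

$$
\eta\le C\,\frac{1+(m_3+g)t_2}{R}. \tag{A2}
$$

This proves Eq. (5). Since $S_\pm$ are bounded quadratic forms in $\psi$, their errors have the same order.

## Appendix B. Collisional correction to the fringe phase

In the harmonic trap we use the exact inertial-frame paths. After $t_1$ these are $\pm\cos(t-t_1)\hat{\mathbf y}\pm\sin(t-t_1)\mathbf e_1$. We include the laser phases in $W_j$. All clouds then have the same cylindrically symmetric envelope $u$, and the residual contains only collision terms.

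By Appendix A, $w_j=R\sqrt{N_c}\,W_j^{-1}w$ is bounded in $L^2$. It satisfies

$$
i\partial_tw_j=\left(-\tfrac12\nabla^2+U_0\right)w_j+g(t)\left(2|u|^2w_j+u^2\bar w_j\right)+2g(t)R\sum_{l\ne j}\big|u(\mathbf r+R\boldsymbol\xi_j-R\boldsymbol\xi_l)\big|^2u+\mathcal R_j. \tag{B1}
$$

When paired with a Schwartz function and integrated over time, the remainder $\mathcal R_j$ tends to zero. It has three kinds of terms.

1. Terms linear in $w$ contain another cloud. The overlap estimate of Appendix A makes their contribution $O(1/R)$.
2. Terms nonlinear in $w$ contribute at most $CR(\|w\|_2^2+\|w\|_3^3)=O(R^{-1/2})$, by Eq. (A1).
3. The remaining collision terms contain $e^{imR(\dot{\boldsymbol\xi}_l-\dot{\boldsymbol\xi}_j)\cdot\mathbf r}$ with $m\ne0$, since only two clouds meet at any one place. Their relative speed is $2R$, so integration by parts makes these terms smaller than any power of $1/R$.

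Test Eq. (B1) against Schwartz solutions of the adjoint of its homogeneous, real-linear part. It follows that $w_j$ converges weakly to a solution of the linearized envelope equation, with a jump at each collision:

$$
w_j\to w_j-i\Theta u,\qquad \Theta(\mathbf r)=g(t)\int|u(\mathbf r+s\mathbf n,t)|^2\,ds. \tag{B2}
$$

Here $\mathbf n=\pm\hat{\mathbf x}$ or $\pm\hat{\mathbf y}$ is the limiting direction of $\dot{\boldsymbol\xi}_j-\dot{\boldsymbol\xi}_l$. The integral runs over $s>0$ just after a split, over $s<0$ at $t_2$, and over the whole line otherwise.

At the second split, each daughter inherits its parent's $w_j$, plus a copy boosted by $\mp2R\mathbf e_1$. The copy tends weakly to zero. To see this, propagate the corresponding test packet backward with the linear oscillator equation. It crosses its parent at nonzero relative speed, so terms linear in $w$ contribute $O(1/R)$. It is far from the origin during the only earlier collision, so the residual is negligible. The nonlinear terms are bounded as above.

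Hence $w_{11}(t_2)$ has a weak limit $w_\infty$ that is independent of $q$, and $w_{12}(t_2)$ has the limit $\mathcal Mw_\infty$.

Now $\Gamma=4\langle\psi_-,\psi_+\rangle$, where $\psi_\pm$ is the stopped part of $e^{\mp iR\mathbf e_2\cdot\mathbf r}\psi(t_2)$ in the upper interferometer. Its leading term is

$$
e^{-i\Phi_0}\int|u|^2e^{-2iR(\mathbf e_2-\mathbf e_1)\cdot\mathbf r}\,d^3r=e^{-i\Phi_0}\left[A(q)+O(R^{-2})\right].
$$

Here we used cylindrical symmetry and $R|\mathbf e_2-\mathbf e_1|=|q|+O(R^{-2})$. Terms quadratic in $w$ are $O(R^{-2})$. The linear terms give the expansion in Eq. (8), with

$$
B(q)=\int2\,{\rm Re}(\bar uw_\infty)\,e^{-2iqy}\,d^3r.
$$

It remains to find the first moment of this density correction. Along the limiting solution, put $\mathsf y=2{\rm Re}\langle yu,w_j\rangle$ and $\mathsf p=2{\rm Re}\langle p_yu,w_j\rangle$. The linearized Ehrenfest relations are $\dot{\mathsf y}=\mathsf p$ and $\dot{\mathsf p}=-\mathsf y$.

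The jump (B2) leaves $\mathsf y$ unchanged and adds $-\int|u|^2\partial_y\Theta$ to $\mathsf p$. There are three cases.

- For a complete collision along $y$, $\Theta$ is independent of $y$ and the impulse vanishes.
- For any collision along $x$, both $\Theta$ and $|u|^2$ are even in $y$, so the impulse again vanishes.
- At the first split, $\partial_y\Theta=-2g|u_0|^2$ and the impulse is $E_{\rm int}$.

Therefore $\mathsf y(t_2)=E_{\rm int}\sin t_2=E_{\rm int}$. Expanding $B$ at $q=0$ completes Result 2. ∎

## Appendix C. Derivation of the slow equation

All estimates here are uniform for $t\le t_2=O(\mu^{-2})$. Let $\Sigma^m$ be the space with norm $\sum_{|\beta|+|\beta'|\le m}\|\mathbf r^\beta\partial^{\beta'}u\|_2$. It is an algebra for $m\ge2$.

### C.1. The classical orbit

Before $t_1$, we have $\xi_y=\sin t+O(\mu^2)$ and $\xi_z=O(\mu)$, with the same errors in the velocities. After $t_1$, the effective potential $U+y_1^2/2\rho^2$ has a nondegenerate minimum at $\rho_*=1+O(\mu^2)$, $z_*=O(\mu)$.

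Put $d=\rho-\rho_*$ and $s=z-z_*$ along the orbit. Energy conservation keeps $d,\dot d,s,\dot s$ of order $\mu$. Initially $d,\dot d=O(\mu^2)$.

Let $V_*(d)$ be the effective potential at $z=z_*$, measured from its minimum. Then $V_*''(0)=4+O(\mu^2)$, and

$$
\ddot d=-V_*'(d)-\mu bs+O(\mu^2|d|+\mu^4),\qquad \ddot s=-\lambda^2s+O(\mu|d|+\mu^3).
$$

The variable $\tilde d=d+\mu bs/(4-\lambda^2)$ obeys

$$
\ddot{\tilde d}=-V_*'(\tilde d)+O(\mu^2|\tilde d|+\mu^4).
$$

Gronwall's inequality for $[\frac12\dot{\tilde d}^2+V_*(\tilde d)]^{1/2}$ now gives $d,\dot d=O(\mu^2)$ throughout.

The orbital angle $\theta$ satisfies $\dot\theta=\omega_*-2d+O(\mu^4)$, where $\omega_*=y_1/\rho_*^2$. The equations above also give

$$
d=-\tfrac14\ddot{\tilde d}+\frac{\mu b\,\ddot s}{\lambda^2(4-\lambda^2)}+O(\mu^4).
$$

Integrating, $\theta=\omega_*(t-t_1)+O(\mu^2)$.

### C.2. The envelope in the turning frame

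Before $t_1$, Eq. (2) is an $O(\mu)$ perturbation of the linear oscillator over a bounded time. Hence $u(t_1)=G+O(\mu)$ in each $\Sigma^m$, up to a phase.

After $t_1$, use axes that turn clockwise at the rate $\omega_*$, so that $y$ is radial. Put $\lambda_*^2=U_{zz}(\rho_*,z_*)$, and introduce

$$
\pi_1=\frac{y-p_x}{\sqrt2},\qquad \pi_2=\frac{x+p_y}{\sqrt2},\qquad X=\frac{x-p_y}{\sqrt2}.
$$

Then $(\pi_1,\pi_2)$ and $(X,Y)$ are independent canonical pairs, and $y=(Y+\pi_1)/\sqrt2$.

Evaluate the Hessian of Eq. (10) on the orbit, dilate the coordinates by factors $1+O(\mu^2)$, and drop constants. Equation (2) becomes

$$
i\partial_tu=\left[K+\mu b\,yz+\mu^2cy^2+\mu s(t)P+O(\mu^3)\right]u+\left[g+O(\mu^4)\right]|u|^2u, \tag{C1}
$$

$$
K=\omega_*(\pi_1^2+\pi_2^2-1)+\lambda_*n_z,\qquad P=\tfrac12b\rho^2+az^2.
$$

Here $n_z$ is the axial number operator, and $O(\mu^3)$ denotes a quadratic form with coefficients of that size. The kernel of $K$ is the range of $\Pi$, and $K$ has a gap above it.

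The linear propagator of Eq. (C1) is uniformly bounded on each $\Sigma^m$. Since it transforms $(\mathbf r,\mathbf p)$ by the classical flow, it suffices to bound that flow. First keep only $K|_{\mu=0}+\mu b\,yz$. Then $Y$ is conserved, and energy conservation bounds $\pi_1,\pi_2,z,p_z$. The remaining coordinate obeys

$$
\frac d{dt}\left(X+\frac{\mu b\,p_z}{\sqrt2\lambda^2}\right)=-\frac{\mu^2b^2}{2\lambda^2}(Y+\pi_1),
$$

so it is bounded for times $O(\mu^{-2})$. All omitted coefficients are $O(\mu^2)$, and Gronwall's inequality preserves the bound when they are restored.

### C.3. The approximate solution

On the range of $\Pi$, we have $\|v\|_\infty\le C\|v\|_2$, and the $\Sigma^m$ norm is equivalent to $\|(1+\rho)^mv\|_2$. The projector is bounded in this weighted norm, because its kernel has Gaussian decay [16]. Thus

$$
\|\Pi(|v|^2v)\|_{\Sigma^m}\le C\|v\|_2^2\|v\|_{\Sigma^m}.
$$

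Equation (12) therefore has a global Schwartz solution, which conserves norm and energy. This solution depends on $\mu$ only through $\mu^2t$.

Set $u_a=v+v_1+v_2+v_3$, where

$$
\begin{aligned}
v_1&=-\mu bK^{-1}yz\,v,\\
v_2&=-K^{-1}(1-\Pi)\left(\mu b\,yz\,v_1+\mu^2cy^2v+g|v|^2v\right),\\
v_3&=\mu(\lambda^2-K^2)^{-1}(sK+i\dot s)Pv.
\end{aligned}
$$

The first line is well defined because $\Pi\,yz\,v=0$. The function $Pv$ contains only the $K$-eigenvalues $0$, $2\omega_*$ and $2\lambda_*$, so the last inverse is bounded when $\lambda\ne2$. Hence $v_1=O(\mu)$ and $v_2,v_3=O(\mu^2)$.

On substitution into Eq. (C1), $v_1$ cancels the term of order $\mu$. The oscillating term cancels because $(i\partial_t-K)v_3=\mu sPv+O(\mu^4)$. The function $v_2$ cancels the other terms of order $\mu^2$ outside the range of $\Pi$. Inside that range, we use

$$
\Pi y^2\Pi=\left(\tfrac12Y^2+\text{const}\right)\Pi,\qquad \Pi\,yzK^{-1}yz\,\Pi=\left(\frac{Y^2}{4\lambda\lambda_*}+\text{const}\right)\Pi.
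$$

These give Eq. (12) with the shear rate (11). The constants only change the overall phase.

The residual of $u_a$ is therefore $O(\mu^3)$ in every $\Sigma^m$. As long as $\|u-u_a\|_{\Sigma^m}\le1$, the propagator bound and the algebra property give

$$
\|u-u_a\|_{\Sigma^m}\le C\mu+C\int_{t_1}^t\left(\mu^3+\mu^2\|u-u_a\|_{\Sigma^m}\right)dt'.
$$

Gronwall's inequality yields $u=v+O(\mu)$ up to a phase, for all $t\le t_2$.

### C.4. The stopped-atom fraction

The envelopes and $(\boldsymbol\delta,\dot{\boldsymbol\delta})$ are now uniformly bounded, and $\dot\theta=1+O(\mu^2)$. The constants in Appendix A are thus uniform in $\mu$.

We have $m_3=O(\mu)$ and $gt_2=O(1)$, so Eq. (A2) gives $\eta=O(1/(\mu R))$. For $R\ge C\mu^{-2}$ the stability estimate applies, and Eq. (3) holds with error $O(\mu)$.

At $t_2$ the turning axes agree with the inertial ones to $O(\mu^2)$, and $Z=-(0,\hat{\mathbf y})+O(\mu^2)$. Equation (4) becomes

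$$
A(q)=\frac1\pi\int\overline{F(\bar\zeta)}\,F(\zeta)\,e^{q\zeta-q\bar\zeta-|\zeta|^2}\,d^2\zeta+O(\mu).
$$

The function $\overline{F(\bar\zeta)}F(\zeta)e^{q\zeta}$ is entire. By the Gaussian reproducing formula, the integral equals its value at $\zeta=-q$, which is $|F(-q)|^2e^{-q^2}$. This holds first for polynomial $F$, and then for all $F$ by continuity in $L^2$. Since $F$ is even, Eq. (13) follows. ∎
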